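\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}{Question}

\title{Transitive norms and strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a transitive Banach space which is strictly convex and G\^ateaux smooth, but not reflexive. It is even weak midpoint locally uniformly rotund, and for each $\eps>0$ every separable Banach space is $(1+\eps)$-isomorphic to one of its 1-complemented subspaces. We also obtain separable almost transitive examples, among them an explicit Banach lattice. Finally, we prove that every separable strictly convex Banach space is isometric to a 1-complemented subspace of a separable strictly convex almost transitive space.
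\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a real Banach space with unit sphere $S_X$. A point $x\in S_X$ is \emph{strongly extreme} if $\|x\pm y_n\|\to1$ forces $\|y_n\|\to0$. If, for every $x\in S_X$, the same condition forces $y_n\to0$ weakly, then $X$ is \emph{weak midpoint locally uniformly rotund} (weak MLUR). Such a space is strictly convex. We call $X$ \emph{smooth} if its norm is G\^ateaux differentiable on $S_X$. A \emph{rotation} of $X$ is a surjective linear isometry of $X$.

\begin{defn}
A Banach space $X$ is
\begin{enumerate}
\item[a)] \emph{transitive} if its rotations act transitively on $S_X$;
\item[b)] \emph{almost transitive} if some (equivalently, every) orbit of this action is dense in $S_X$.
\end{enumerate}
\end{defn}

Mazur's rotation problem asks whether every separable transitive space is a Hilbert space (see the surveys \cite{BR,CFR}). It is not even known whether such a space is reflexive. Two geometric facts are available. A separable transitive space is smooth, by Mazur's theorem on points of differentiability, and it is strictly convex, by a theorem of Ferenczi and Rosendal \cite{FR2}.

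Somewhat stronger properties would give reflexivity. By work of Finet \cite{Fin} and Cabello S\'anchez \cite{Cab}, an almost transitive space which is Asplund or has the Radon--Nikod\'ym property is uniformly convex and uniformly smooth. Further conditions of this kind are given in \cite[Section~6]{BR} and \cite{Tal1}. One point of local uniform rotundity is enough \cite{FR1}, and the same argument gives the following.

\begin{prop}\label{prop:sharp}
An almost transitive space with a strongly extreme point is uniformly convex.
\end{prop}

\begin{proof}
If $X$ is not uniformly convex, there are $x_n\in S_X$ and $y_n\in X$ with $\|x_n\pm y_n\|\to1$ and $\inf\|y_n\|>0$. Given $x\in S_X$, take rotations with $T_nx_n\to x$. Then $\|x\pm T_ny_n\|\to1$.
\end{proof}

In the other direction, Lusky \cite{Lus} proved that every separable Banach space is 1-complemented in a separable almost transitive space. His theorem asserts no rotundity of the larger space. The standard non-reflexive almost transitive spaces, such as $L_1$, the Gurariy space and the preduals of type $\mathrm{III}_1$ factors (see \cite[Section~1.5]{CFR}), contain $\ell_1^2$ isometrically. Hence they are neither strictly convex nor smooth. This leaves the following question.

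\begin{center}
\emph{Must a strictly convex and smooth (almost) transitive space be reflexive?}
\end{center}

A positive answer to either version would make every separable transitive space uniformly convex. As far as we know, both versions have been open, even when only strict convexity is assumed. (A strictly convex and smooth space with the Daugavet property was found recently in \cite{DKP}.) We answer both versions in the negative. Mazur's problem itself remains open, since our transitive example is not separable.

In Section~\ref{sec:lattice} we show that an infinitely iterated space $L_{p_1}(L_{p_2}(\cdots))$ is separable, almost transitive, weak MLUR and smooth, and that it contains every separable Banach space almost isometrically (Theorem~\ref{thm:lattice}). By Proposition~\ref{prop:sharp}, weak convergence cannot be improved to norm convergence at any point of its sphere.

In Section~\ref{sec:transitive} we construct a transitive space which is weak MLUR and smooth and contains 1-complemented almost isometric copies of all separable spaces (Theorem~\ref{thm:transitive}). The usual passage to an ultrapower does not help here, because an ultrapower is strictly convex only if the original space is uniformly convex.

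In Section~\ref{sec:isometric} we prove that Lusky's theorem holds, isometrically, within the class of strictly convex spaces (Theorem~\ref{thm:isometric}). Some remaining problems are collected in Section~\ref{sec:questions}.

All spaces are real. We write $a\vee b=\max\{a,b\}$ and $a^+=a\vee0$.

\section{An almost transitive lattice which is strictly convex and smooth}\label{sec:lattice}

Fix real numbers $2\le p_1\le p_2\le\dots$ with $\sum_j1/p_j<\infty$. For a non-empty finite set $I$ let $\Omega_I=[0,1)^I$ with Lebesgue measure. Write the points of $\Omega_I^{\N}$ as $\omega=(\omega_1,\omega_2,\dots)$. A bounded measurable function on $\Omega_I^\N$ is \emph{of level $m$} if it depends only on $\omega_1,\dots,\omega_m$. Let $\F_I$ be the space of functions of finite level, modulo null functions. For $x$ of level $n$ put $N_mx=|x|$ if $m\ge n$, and
\[
N_{m-1}x=\Big(\int_{\Omega_I}(N_mx)^{p_m}\,d\omega_m\Big)^{1/p_m},\qquad m=n,\dots,1 .
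\]
The constant $N_0x$ is denoted by $\|x\|$. Let $\Lambda_I$ be the completion of $(\F_I,\|\cdot\|)$. It is a Banach lattice, which we denote by $\Lambda$ when $I$ is a singleton. Sequence spaces built by nesting $\ell_p$-sums in a similar way appear in \cite{Tal2} and \cite[Section~5]{AHNTT}.

The function $N_mx$ is of level $m$. It is subadditive in $x$ and increasing in $|x|$, and
\[
\|N_mx\|=\|x\|,\qquad N_m(\alpha x)=|\alpha|N_mx\quad\text{for $\alpha$ of level $m$.}
\]
Call a function \emph{simple} if, for some $m$, it is of level $m$ and constant on the cells of a dyadic grid in $\Omega_I^m$. Since $\|x\|\le\|x\|_{L_{p_m}}$ for $x$ of level $m$, the simple functions are dense and $\Lambda_I$ is separable.

The estimates in the first lemma are standard. It will be important that they do not depend on $I$.

\begin{lem}\label{lem:level}
Let $a,b$ be of level $m$ and put $p=p_m$. Then
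\begin{enumerate}
\item[a)] $\|(a^2+b^2)^{1/2}\|^2\le\|a\|^2+\|b\|^2$,
\item[b)] $\|a\|^p+\|b\|^p\le\|(|a|^p+|b|^p)^{1/p}\|^p$,
\item[c)] $\|a\|^p+\|b\|^p\le\max_\pm\|a\pm b\|^p$,
\item[d)] $\frac12(\|a+b\|+\|a-b\|)\le(\|a\|^2+p\|b\|^2)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a), apply Minkowski's inequality with the exponents $p_j/2\ge1$, one variable at a time. For b), apply the reverse Minkowski inequality with the exponents $p_j/p\le1$, $j\le m$. Part c) follows from b), a) and
\[
(|a|^p+|b|^p)^{1/p}\le\big(\tfrac12(a+b)^2+\tfrac12(a-b)^2\big)^{1/2}.
\]
By b), the left side of d) is at most the norm of $(\frac12|a+b|^p+\frac12|a-b|^p)^{1/p}$. This function is at most $(a^2+(p-1)b^2)^{1/2}$ by the two-point inequality of Bonami and Beckner \cite[Lemma~1.e.14]{LT}. Now use a).
\end{proof}

For $x_1,\dots,x_r\in\Lambda_I$ put
\[
\kappa_m(x_1,\dots,x_r)=\inf\Big\{\sum_{i=1}^r\|x_i-\alpha_iw\| : w\in\F_I,\ \alpha_1,\dots,\alpha_r\text{ of level }m\Big\}.
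\]
This quantity is 1-Lipschitz in each variable. Taking $w=1$ shows that it decreases to $0$ as $m\to\infty$.

The next proof obtains midpoint rotundity from local seminorms on cells where the midpoint is almost constant. That technique is used for a renorming of $C[0,1]$ in \cite[Proposition~2.1]{AHNTT}.

\begin{lem}\label{lem:main}
Let $m\in\N$ and $p=p_m$. For all $x,y,s\in\Lambda_I$,
\begin{equation}\label{eq:A}
\|s+y\|\le(\|s\|^2+\|x\|^2)^{1/2}+2\kappa_m(x,s)
+2\big(\max_\pm\|x\pm y\|^p-\|x\|^p\big)^{1/p}.
\end{equation}
If $\|x\|=\|y\|=1$ and $0<t\le\tau\le1$, then
\begin{equation}\label{eq:B}
\frac{\|x+ty\|+\|x-ty\|-2}{2t}\le\tau+\frac{2\kappa_m(x,y)}{\tau}+pt .
\end{equation}
\end{lem}

\begin{proof}
By continuity we may assume that $x,y,s\in\F_I$. Put
\[
a_t=\tfrac12\big(N_m(x+ty)+N_m(x-ty)\big),\quad
b_t=\tfrac12\big(N_m(x+ty)-N_m(x-ty)\big).
\]
Then $\|a_t\pm b_t\|=\|x\pm ty\|$, $a_t\ge N_mx$ and $|b_t|\le tN_my$.

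To prove \eqref{eq:A}, let $M=\max_\pm\|x\pm y\|$, $\eta=(M^p-\|x\|^p)^{1/p}$ and $r=a_1-N_mx\ge0$. Lemma~\ref{lem:level}~c) gives $\|b_1\|\le\eta$. Since $(N_mx)^p+r^p\le a_1^p$ and $\|a_1\|\le M$, Lemma~\ref{lem:level}~b) gives $\|r\|\le\eta$. If $\gamma$ is of level $m$ and $|\gamma|\le1$, then
\[
\gamma x+y=\tfrac{1+\gamma}2(x+y)-\tfrac{1-\gamma}2(x-y),
\]
and therefore
\begin{equation}\label{eq:gamma}
N_m(\gamma x+y)\le a_1+\gamma b_1\le N_mx+r+|b_1|.
\end{equation}
Let $x'=\alpha w$ and $s'=\beta w$, where $w\in\F_I$ and $\alpha,\beta$ are of level $m$. Put $\rho=N_m(x-x')+N_m(s-s')$. Choose $\gamma$ of level $m$ with $|\gamma|\le1$ and $|\beta-\gamma\alpha|=(|\beta|-|\alpha|)^+$. Then
\[
N_m(s-\gamma x)\le\rho+(N_ms'-N_mx')^+\le2\rho+(N_ms-N_mx)^+ .
\]
Adding \eqref{eq:gamma}, we get
\[
N_m(s+y)\le(N_ms\vee N_mx)+2\rho+r+|b_1| .
\]
Take norms, use Lemma~\ref{lem:level}~a) on the first term, and take the infimum over $\alpha,\beta,w$. This gives \eqref{eq:A}.

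We turn to \eqref{eq:B}. Since $\|a_t\|\ge1$, Lemma~\ref{lem:level}~d) gives
\[
\tfrac12(\|x+ty\|+\|x-ty\|)\le\|a_t\|+pt^2 .
\]
By convexity $a_t\le(1-\frac t\tau)N_mx+\frac t\tau a_\tau$, so $\|a_t\|\le1+\frac t\tau(\|a_\tau\|-1)$. Now let $x'=\alpha w$, $y'=\beta w$ and $\rho=N_m(x-x')+N_m(y-y')$. The identity $\frac12(|\alpha+\tau\beta|+|\alpha-\tau\beta|)=|\alpha|\vee\tau|\beta|$ shows that
\[
a_\tau\le(N_mx'\vee\tau N_my')+\rho\le(N_mx\vee\tau N_my)+2\rho .
\]
Hence $\|a_\tau\|\le1+\tau^2+2\kappa_m(x,y)$, and \eqref{eq:B} follows.
\end{proof}

We state the consequence in a form which can be used again in Section~\ref{sec:transitive}.

\begin{prop}\label{prop:geometry}
Let $E$ be a Banach space, and let $\kappa_m\colon E\times E\to[0,\infty)$ be functions which tend to $0$ pointwise and satisfy \eqref{eq:A} and \eqref{eq:B} for every $m$. Then $E$ is weak MLUR and smooth.
\end{prop}

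\begin{proof}
Let $x\in S_E$ and $\|x\pm y_n\|\to1$. Put $y=y_n$ in \eqref{eq:A}, and let first $n$ and then $m$ tend to infinity. We obtain
\[
\limsup_n\|s+y_n\|\le(\|s\|^2+1)^{1/2}\qquad\text{for all }s\in E.
\]
Let $f\in S_{E^*}$ and $R>0$. Taking the supremum of $f(s)$ over $\|s\|=R$, we get $\limsup_nf(y_n)\le(R^2+1)^{1/2}-R$. The right side tends to $0$ as $R\to\infty$. The same applies to $-f$, so $y_n\to0$ weakly.

In \eqref{eq:B} let $t\to0$, then $m\to\infty$, and then $\tau\to0$. This shows that $\|x+ty\|+\|x-ty\|-2=o(t)$ for all $x,y\in S_E$, so $E$ is smooth.
\end{proof}

The next proposition rests on a triangular change of variables of Knothe--Rosenblatt type. For finitely iterated Lebesgue--Bochner spaces, almost transitivity goes back to \cite{GJK}.

\begin{prop}\label{prop:AT}
The space $\Lambda$ is almost transitive.
\end{prop}

\begin{proof}
The nowhere vanishing simple functions of norm 1 are dense in $S_\Lambda$. Let $u$ be one of them. It suffices to find a rotation $T$ with $T1=u$.

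The function $\pi_j=(N_ju/N_{j-1}u)^{p_j}$ is positive, simple and of level $j$. It satisfies $\int_0^1\pi_j\,d\omega_j=1$, and it equals 1 for large $j$. Define
\[
\Phi(\omega)_j=\int_0^{\omega_j}\pi_j(\omega_1,\dots,\omega_{j-1},t)\,dt .
\]
For every $n$, the first $n$ coordinates of $\Phi$ form a bijection of $[0,1)^n$ which is affine and non-singular on each cell of a grid. Thus $Tx=u\cdot(x\circ\Phi)$ is a linear bijection on the functions of finite level. We claim that
\[
N_j(Tx)=N_ju\cdot\big((N_jx)\circ\Phi\big),\qquad j\ge0 .
\]
This is clear for large $j$. If it holds for $j$, then substitution in the $j$th variable gives
\begin{align*}
(N_{j-1}Tx)^{p_j}&=(N_{j-1}u)^{p_j}\int_0^1\pi_j\cdot\big((N_jx)^{p_j}\circ\Phi\big)\,d\omega_j\\
&=(N_{j-1}u)^{p_j}\cdot\big((N_{j-1}x)^{p_j}\circ\Phi\big).
\end{align*}
So the claim holds by downward induction. For $j=0$ it says that $\|Tx\|=\|x\|$.
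\end{proof}

\begin{prop}\label{prop:universal}
For each $\eps>0$, every separable Banach space is $(1+\eps)$-isomorphic to a subspace of $\Lambda$.
\end{prop}

\begin{proof}
Let $\sigma_j$ be the first binary digit of $\omega_j$, and fix $n$. For a locally constant function $x$ on $\{0,1\}^\N$ put $Jx=x(\sigma_{n+1},\sigma_{n+2},\dots)$. The $p$-mean of two non-negative numbers lies between their maximum and $2^{-1/p}$ times their maximum. Hence
\[
2^{-\sum_{j>n}1/p_j}\|x\|_\infty\le\|Jx\|\le\|x\|_\infty .
\]
For large $n$, the map $J$ therefore extends to a $(1+\eps)$-isomorphic embedding of $C(\{0,1\}^\N)$. By the Banach--Mazur theorem, this space contains every separable Banach space isometrically.
\end{proof}

Together, Lemma~\ref{lem:main} and the three propositions give our first theorem.

\begin{thm}\label{thm:lattice}
The separable Banach lattice $\Lambda$ is almost transitive, weak MLUR and smooth. For each $\eps>0$ it contains a $(1+\eps)$-isomorphic copy of every separable Banach space. In particular it is not reflexive.
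\end{thm}

\section{A transitive space which is strictly convex and smooth}\label{sec:transitive}

We will use infinite tensor products with respect to reference vectors, as introduced for Hilbert spaces by von Neumann \cite{vN}. A product in which every factor is repeated often enough absorbs any further factor. This principle is familiar from operator algebras \cite{AW}.

For $x\in\F_I$ and $y\in\F_J$ define $x\otimes y\in\F_{I\sqcup J}$ by $(x\otimes y)(\omega,\omega')=x(\omega)y(\omega')$, where the $j$th variable is now $(\omega_j,\omega'_j)$. By Fubini's theorem $N_m(x\otimes y)=N_mx\otimes N_my$. So the product extends to the completions, and
\begin{equation}\label{eq:mult}
\|x\otimes y\|=\|x\|\,\|y\| .
\end{equation}
It is associative and commutative up to relabelling of the index sets. We will not distinguish objects which differ only by such a relabelling.

\begin{lem}\label{lem:slice}
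Let $e\in\F_J$ be simple and of norm 1. There is $h\in\Lambda_J^*$ with $\|h\|=h(e)=1$ such that, for every $I$, the map $x\otimes y\mapsto h(y)x$ extends to a linear contraction $\Lambda_{I\sqcup J}\to\Lambda_I$.
\end{lem}

\begin{proof}
Let $\|\cdot\|'$ be the iterated norm formed with the exponents conjugate to the $p_j$. It also satisfies \eqref{eq:mult}, and $|\int gz|\le\|g\|'\|z\|$ by H\"older's inequality. With the convention $0/0=0$, the simple function
\[
h=\sign(e)\prod_j(N_je/N_{j-1}e)^{p_j-1}
\]
satisfies $\|h\|'=\int he=1$. For a simple $z\in\F_{I\sqcup J}$ put $Rz=\int z(\cdot,\omega')h(\omega')\,d\omega'$. In the same way choose a simple $g$ with $\|g\|'=1$ and $\int g\,Rz=\|Rz\|$. Then $\|Rz\|=\int(g\otimes h)z\le\|z\|$.
\end{proof}

Fix a free ultrafilter $\U$ on $\N$. For a sequence $\mathbf I=(I_k)$ of non-empty finite sets let $\Lambda_{\mathbf I}$ be the ultraproduct $(\Lambda_{I_k})_\U$. Define $\kappa_m$ on $\Lambda_{\mathbf I}$ as the limit along $\U$, and put $(x_k)\otimes(y_k)=(x_k\otimes y_k)\in\Lambda_{\mathbf I\sqcup\mathbf J}$. The relations \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:mult} remain true. However, $\kappa_m$ need no longer tend to $0$.

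\begin{defn}
A \emph{block} is a non-zero separable closed subspace $E$ of some $\Lambda_{\mathbf I}$ such that $\lim_m\kappa_m(x_1,\dots,x_r)=0$ for all $r$ and all $x_1,\dots,x_r\in E$. A \emph{pointed block} is a pair $(E,e)$ with $E$ a block and $e\in S_E$. For blocks $E$ and $F$, the closed span of $\{x\otimes y:x\in E,\ y\in F\}$ is denoted by $E\otimes F$.
\end{defn}

By Proposition~\ref{prop:geometry}, every block is weak MLUR and smooth. Every non-zero closed subspace of $\Lambda$ is a block when embedded by constant sequences.

\begin{lem}
If $E$ and $F$ are blocks, then so is $E\otimes F$.
\end{lem}

\begin{proof}
Since the $\kappa_m$ are uniformly Lipschitz, it is enough to consider finitely many finite sums $z^l=\sum_{i,j}c^l_{ij}\,x^i\otimes y^j$. Let $0<\delta<1$ and let $m$ be large. For $\U$-almost all $k$, the coordinates $x^i_k$ and $y^j_k$ are within $\delta$ of functions $\alpha_iw$ and $\beta_jw'$, with $\alpha_i,\beta_j$ of level $m$. Then $z^l_k$ is within $C\delta$ of
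\[
\Big(\sum_{i,j}c^l_{ij}\,\alpha_i\otimes\beta_j\Big)(w\otimes w'),
\]
where $C$ does not depend on $k$, $m$ or $\delta$. The first factor is of level $m$, which proves the lemma.
\end{proof}

Let $(E_\gamma,e_\gamma)_{\gamma\in\Gamma}$ be a family of pointed blocks. For finite non-empty $B\subset\Gamma$ put $E_B=\bigotimes_{\gamma\in B}E_\gamma$ and $e_B=\bigotimes_{\gamma\in B}e_\gamma$. If $B\subset B'$, then $z\mapsto z\otimes e_{B'\setminus B}$ embeds $E_B$ isometrically in $E_{B'}$. Let $X$ be the completion of the direct limit, and let $e\in S_X$ be the common image of the vectors $e_B$. We call $(X,e)$ the \emph{product} of the family. Reindexing the family induces a surjective isometry between the products which preserves the distinguished vectors. For $A\subset\Gamma$ let $X_A$ be the closure in $X$ of the union of the $E_B$ with $B\subset A$.

The ultraproducts were introduced for the sake of the next lemma, which allows us to merge countably many factors into one.

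\begin{lem}\label{lem:merge}
Let $A\subset\Gamma$ be countably infinite. There are a block $G$ and a surjective linear isometry $T\colon X_A\to G$ with the following property. If $u\in S_{X_A}$ and $(X',e')$ is the product of the family consisting of $(G,Tu)$ and of $(E_\gamma,e_\gamma)$, $\gamma\notin A$, then some surjective linear isometry $X\to X'$ maps $u$ to $e'$.
\end{lem}

\begin{proof}
Identify $A$ with $\N$. Let $E_n\subset\Lambda_{\mathbf I^n}$, and write $e_n=(e_{n,k})_k$ with unit vectors $e_{n,k}$ of finite level. Put $J_k=I^1_k\sqcup\dots\sqcup I^k_k$. For a finite, possibly empty, set $B\subset\Gamma\setminus A$ and $z=(z_k)\in E_{\{1,\dots,n\}\cup B}$ define
\[
T_Bz=(z_k\otimes e_{n+1,k}\otimes\dots\otimes e_{k,k})_{k>n}.
\]
The missing coordinates do not matter, as $\U$ is free. The definition is unchanged when $z$ is replaced by $z\otimes e_{n+1}$, and $\|T_Bz\|=\|z\|$. So $T_B$ extends to an isometry on $X_{A\cup B}$.

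Let $T=T_\emptyset$ and $G=T(X_A)\subset\Lambda_{\mathbf J}$. Since $(\alpha w)\otimes v=(\alpha\otimes1)(w\otimes v)$, the map $T$ does not increase $\kappa_m$ on $E_{\{1,\dots,n\}}$. By density, $G$ is a block.

For $z\in E_{\{1,\dots,n\}}$ and $y\in E_B$ we have $T_B(z\otimes y)=Tz\otimes y$. Hence $T_B$ maps $X_{A\cup B}$ onto $G\otimes E_B$, it maps $u$ to $Tu\otimes e_B$, and the maps $T_B$ are compatible as $B$ increases. The spaces $X_{A\cup B}$ have dense union in $X$, and the spaces $G\otimes E_B$ have dense union in $X'$. So the $T_B$ define the required isometry.
\end{proof}

\begin{thm}\label{thm:transitive}
There is a transitive Banach space $X$, of density at most $2^{\aleph_0}$, which is weak MLUR and smooth, and such that for each $\eps>0$ every separable Banach space is $(1+\eps)$-isomorphic to a 1-complemented subspace of $X$.
\end{thm}

\begin{proof}
Up to relabelling there are $2^{\aleph_0}$ sequences $\mathbf I$, and each $\Lambda_{\mathbf I}$ has cardinality $2^{\aleph_0}$. So there are $2^{\aleph_0}$ pointed blocks. Let $(X,e)$ be the product of a family $(E_\gamma,e_\gamma)_{\gamma\in\Gamma}$ in which each of them occurs exactly $\aleph_1$ times.

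Every separable subspace of $X$ lies in some $X_A$ with $A$ countably infinite, and $X_A$ is isometric to a block by Lemma~\ref{lem:merge}. Hence $X$ is weak MLUR and smooth.

Let $u\in S_X$, and choose such an $A$ with $u\in X_A$. In the new family of Lemma~\ref{lem:merge}, each pointed block still occurs exactly $\aleph_1$ times. It is therefore a reindexing of the original family. So some rotation of $X$ maps $u$ to $e$, and $X$ is transitive.

Finally, represent each $e_\gamma$ by a sequence of simple unit vectors and apply Lemma~\ref{lem:slice} in each coordinate. This gives $h_\gamma\in E_\gamma^*$ with $h_\gamma(e_\gamma)=1$ such that $z\otimes y\mapsto h_\gamma(y)z$ is a contraction $E_B\otimes E_\gamma\to E_B$ for every finite non-empty $B\not\ni\gamma$. Fix $\gamma_0\in\Gamma$. For $B\ni\gamma_0$ the maps
\[
E_B\to E_{\gamma_0},\qquad
\bigotimes_{\gamma\in B}y_\gamma\mapsto\Big(\prod_{\gamma\in B\setminus\{\gamma_0\}}h_\gamma(y_\gamma)\Big)y_{\gamma_0},
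\]
are then compatible contractions. They define a norm 1 projection of $X$ onto $E_{\gamma_0}$. Thus every closed subspace of $\Lambda$ is isometric to a 1-complemented subspace of $X$, and Proposition~\ref{prop:universal} completes the proof.
\end{proof}

A standard closing-off argument gives a separable version.

\begin{cor}\label{cor:separable}
For each $\eps>0$, every separable Banach space is $(1+\eps)$-isomorphic to a 1-complemented subspace of a separable almost transitive space which is weak MLUR and smooth.
\end{cor}

\begin{proof}
Let $Z_1$ be the copy in $X$ given by Theorem~\ref{thm:transitive}. Choose inductively increasing countable groups $G_n$ of rotations of $X$ and separable subspaces $Z_n$ as follows. One orbit of $G_n$ contains a dense subset of $S_{Z_n}$, and $Z_{n+1}$ is the closed span of $G_nZ_n$. The closure of $\bigcup_nZ_n$ is invariant under $\bigcup_nG_n$ and has all the required properties.
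\end{proof}

For example, by Enflo's theorem, a separable almost transitive space which is strictly convex and smooth can fail the approximation property.

\section{Isometric embeddings of strictly convex spaces}\label{sec:isometric}

All subspaces of the spaces above are weak MLUR. To embed an arbitrary strictly convex space isometrically we therefore need another tensor norm. Throughout this section $Y\ne\{0\}$ is separable and strictly convex, $K$ is the unit ball of $Y^*$ with the weak$^*$ topology, and $(g_n)$ is a dense sequence in $K$.

Take independent random variables as follows: $\sigma$ is a uniform random sign, $M$ takes each value in $\N$ with positive probability, $t$ is uniform on $(0,1)$, and $\xi_1,\xi_2,\dots$ are uniform on $[-1,1]$. Let $\nu$ be the distribution of
\[
(1-t)\sigma g_M+t\sum_{n=1}^\infty2^{-n}\xi_ng_n .
\]
Then $\nu$ is a symmetric probability with support $K$. For $y\ne0$ the distribution of $g\mapsto g(y)$ under $\nu$ has no atoms. Indeed, choose $n$ with $g_n(y)\neq0$ and condition on all variables except $\xi_n$.

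Let $Y_d$ be the closure of the algebraic tensor power $Y^{\otimes d}$ in the space of bounded $d$-linear forms on $Y^*$, normed by $\|z\|_\infty=\sup_{K^d}|z|$. Its elements are weak$^*$ continuous on bounded sets. Fixing all variables but one in such a form gives an element of $Y$. For $f\in K^d$ let $\mu_f$ be the translate of $\nu^d$ by $f$. Its support is $\prod_i(f_i+K)$. From now on $Y_d$ carries the norm
\[
\|z\|=\max_{f\in K^d}q_f(z),\qquad\text{where }q_f(z)=\int|z|\,d\mu_f .
\]
The maximum exists because $q_f(z)$ is continuous in $f$.

\begin{lem}\label{lem:tensor}
\begin{enumerate}
\item[a)] $\|z\|_\infty\le\|z\|\le2^d\|z\|_\infty$ for $z\in Y_d$.
\item[b)] $Y_1=Y$ isometrically.
\item[c)] The norms are invariant under permutations of the variables, and $\|z\otimes z'\|=\|z\|\,\|z'\|$.
\item[d)] If $0\ne z\in Y_d$ and $f\in K^d$, then $z\ne0$ $\mu_f$-almost everywhere.
\end{enumerate}
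\end{lem}

\begin{proof}
By symmetry of $\nu$ we have $\int z\,d\mu_f=z(f)$. Also $\mu_f$ is carried by $(2K)^d$. This gives a). For $y\in Y$, symmetry gives $q_f(y)=\int|f(y)|\vee|g(y)|\,d\nu(g)$, which proves b). Part c) follows from Fubini's theorem. For d), fix the last $d-1$ variables so that the resulting $y\in Y$ is non-zero. For almost every value $h_1$ of the first variable we have $h_1(y)\ne0$, and hence $z(h_1,\cdot)\ne0$. Now use induction on $d$.
\end{proof}

Choose countable dense sets $D_d\subset S_{Y_d}$. Let $(d_n,e_n)_{n\ge1}$, with $d_1=1$, list the pairs $(d,u)$, $d\in\N$, $u\in D_d$, each of them infinitely often. By Lemma~\ref{lem:tensor}~c) we can form the product $(Z,e)$ of the family $(Y_{d_n},e_n)$ as in Section~\ref{sec:transitive}. Thus $Z$ is the closure of the union of the spaces $Z_k=Y_{m_k}$, where $m_k=d_1+\dots+d_k$, and $z\in Z_k$ is identified with $z\otimes e_{k+1}$.

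\begin{prop}\label{prop:ZAT}
The space $Z$ is separable and almost transitive.
\end{prop}

\begin{proof}
The countable sets $D_{m_k}\subset Z_k$ have dense union in $S_Z$. If $u\in D_{m_k}$, then $(Z,u)$ is the product of $(Y_{m_k},u),(Y_{d_{k+1}},e_{k+1}),(Y_{d_{k+2}},e_{k+2}),\dots$. This is a reindexing of the original family, so $u$ lies in the orbit of $e$.
\end{proof}

Next we describe the norm of $Z$. For $f=(f^1,f^2,\dots)$ in the compact space $Q=\prod_nK^{d_n}$ put $\lambda_k(f)=\prod_{n>k}q_{f^n}(e_n)$ and
\[
q_f(z)=\lambda_k(f)\,q_{(f^1,\dots,f^k)}(z),\qquad z\in Z_k .
\]
This is a well defined seminorm on $\bigcup_kZ_k$, and $\max_fq_f(z)=\|z\|$. The function $f\mapsto q_f(z)$ is upper semicontinuous, because $\lambda_k$ is a decreasing limit of continuous functions. Each $q_f$ extends continuously to $Z$. Upper semicontinuity is preserved under uniform limits, and hence
\begin{equation}\label{eq:max}
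\|z\|=\max_{f\in Q}q_f(z)\qquad\text{for every }z\in Z .
\end{equation}

Fix $f\in Q$ with $q_f\neq0$, and write $\lambda_k=\lambda_k(f)$. Some $\lambda_k$ is positive, and all the numbers $q_{f^n}(e_n)$ are positive. So $0<\lambda_0\le\lambda_1\le\dots$. Let $P_n$ be the probability with density $|e_n|/q_{f^n}(e_n)$ with respect to $\mu_{f^n}$, and let $P^k=\prod_{n>k}P_n$. For $z\in Z_l$, $l>k$, and $h\in(Y^*)^{m_k}$ define
\[
z^{(k)}(h)=\frac{z(h,\cdot)}{e_{k+1}\otimes\dots\otimes e_l}\in L_1(P^k).
\]
This makes sense by Lemma~\ref{lem:tensor}~d), and it does not depend on $l$. For every $f'\in K^{m_k}$, Jensen's inequality and Fubini's theorem give
\begin{equation}\label{eq:rep}
\lambda_k\|z^{(k)}(f')\|_1\le\lambda_k\int\|z^{(k)}(h)\|_1\,d\mu_{f'}(h)
=q_{(f',f^{k+1},f^{k+2},\dots)}(z)\le\|z\| .
\end{equation}
Thus $z\mapsto z^{(k)}$ extends to all of $Z$, and \eqref{eq:rep} remains true. Each $z^{(k)}$ is a limit, uniformly on bounded sets, of elements of $Y^{\otimes m_k}\otimes L_1(P^k)$. In particular it is multilinear, and weak$^*$-to-norm continuous on bounded sets. Moreover, for $\varphi\in L_\infty(P^k)$ the form
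\[
(R^k_\varphi z)(h)=\int\varphi\,z^{(k)}(h)\,dP^k
\]
belongs to $Z_k$. By \eqref{eq:rep} we have $\|R^k_\varphi\|\le\|\varphi\|_\infty/\lambda_0$. Also $R^k_\varphi z=(\int\varphi\,dP^k)z$ for $z\in Z_k$. Therefore, if $|\varphi|\le1$,
\begin{equation}\label{eq:R}
\Big\|R^k_\varphi z-\Big(\int\varphi\,dP^k\Big)z\Big\|\le(1+\lambda_0^{-1})\dist(z,Z_k),\qquad z\in Z .
\end{equation}

We need one algebraic fact.

\begin{lem}\label{lem:alg}
Let $V$ be a vector space over $\Q$, and let $a,b\colon V^d\to\R$ be $\Q$-multilinear with $|b|\le|a|$. Then $b=ca$ for some $c\in[-1,1]$.
\end{lem}

\begin{proof}
We may assume that $a(h)\ne0$ for some $h$. Put $c=b(h)/a(h)$ and let $h'\in V^d$. Evaluating $a$ and $b$ at $((1-t_i)h_i+t_ih'_i)_{i\le d}$ gives polynomials $A$ and $B$ which are affine in each $t_i$. We have $|B|\le|A|$ on $\Q^d$, and hence on $\R^d$. An affine function on $\R$ which is dominated in modulus by another one is a multiple of it. So $B/A$ is constant along coordinate lines near $0$. Thus $B-cA$ vanishes near $0$, and hence everywhere. At $t=(1,\dots,1)$ we get $b(h')=ca(h')$.
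\end{proof}

\begin{prop}\label{prop:ZSC}
The space $Z$ is strictly convex.
\end{prop}

\begin{proof}
Let $\|u\|=\|u\pm v\|=1$. By \eqref{eq:max} there is $f\in Q$ with $q_f(u)=1$. Then $q_f(u+v)+q_f(u-v)=2q_f(u)$. We use the notation above for this $f$. Fix $k$, put $d=m_k$, and write $(f^1,\dots,f^k)=(f_1,\dots,f_d)\in K^d$. The equality in \eqref{eq:rep} gives
\[
\int\big\|(|v^{(k)}(h)|-|u^{(k)}(h)|)^+\big\|_1\,d\mu_{(f_1,\dots,f_d)}(h)=0 .
\]
The integrand is continuous, so
\begin{equation}\label{eq:dom}
|v^{(k)}(h)|\le|u^{(k)}(h)|\qquad P^k\text{-almost everywhere}
\end{equation}
for every $h\in\prod_i(f_i+K)$.

We extend \eqref{eq:dom} to all $h\in(Y^*)^d$, one variable at a time. Fix all variables except $h_i$, and suppose that \eqref{eq:dom} holds for $h_i\in f_i+K$. Then it holds on the convex cone $C=[0,\infty)\cdot(f_i+K)$. The linear map $S\colon h_i\mapsto(u^{(k)}(h),v^{(k)}(h))$ is weak$^*$-to-weak continuous, because the operators $R^k_\varphi$ take values in $Z_k$. Since $S(C)$ is convex, $S$ maps the weak$^*$ closure $\overline C$ into the norm closure of $S(C)$. Hence \eqref{eq:dom} holds on $\overline C\cup(-\overline C)$. Now
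\[
\{y\in Y:g(y)\ge0\text{ for all }g\in C\}=\{y\in Y:f_i(y)\ge\|y\|\}.
\]
As $Y$ is strictly convex, this set is $\{0\}$ or a ray. By the bipolar theorem, $\overline C$ is $Y^*$ or a closed half-space. In both cases $\overline C\cup(-\overline C)=Y^*$, which completes the extension.

Let $V$ be the rational span of the $g_n$. Since $V$ is countable, for $P^k$-almost every $\omega$ the maps $h\mapsto u^{(k)}(h)(\omega)$ and $h\mapsto v^{(k)}(h)(\omega)$ satisfy the hypotheses of Lemma~\ref{lem:alg} on $V^d$. Let $c_k(\omega)$ be the resulting constant, with $c_k(\omega)=0$ if the first map vanishes. The function $c_k$ is measurable, as it can be computed at the first $h$ in an enumeration of $V^d$ with $u^{(k)}(h)(\omega)\ne0$. We have $v^{(k)}(h)=c_ku^{(k)}(h)$ for $h\in V^d$, and by continuity and multilinearity for all $h$. Consequently $R^k_1v=R^k_{c_k}u$, and \eqref{eq:R} yields
\[
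\Big\|v-\Big(\int c_k\,dP^k\Big)u\Big\|\le(1+\lambda_0^{-1})\big(\dist(u,Z_k)+\dist(v,Z_k)\big).
\]
Letting $k\to\infty$ shows that $v$ is a multiple of $u$. Since $\|u\pm v\|=\|u\|$, we get $v=0$.
\end{proof}

\begin{thm}\label{thm:isometric}
Every separable strictly convex Banach space $Y$ is isometric to a 1-complemented subspace of a separable strictly convex almost transitive Banach space.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:ZAT} and~\ref{prop:ZSC}, it remains to find a norm 1 projection of $Z$ onto $Z_1=Y$. Choose $f\in Q$ with $q_{f^n}(e_n)=1$ for all $n$. Then $\lambda_0=1$, and the operator $R^1_1$ associated with this $f$ is such a projection.
\end{proof}

\section{Questions}\label{sec:questions}

The first question asks for a common strengthening of Corollary~\ref{cor:separable} and Theorem~\ref{thm:isometric} for spaces which have both properties.

\begin{quest}
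Is every separable strictly convex and smooth Banach space isometric to a subspace of an almost transitive space which is strictly convex and smooth?
\end{quest}

Section~\ref{sec:isometric} uses a probability of full support on the dual ball. Such a measure need not exist when $Y$ is not separable.

\begin{quest}
Does every strictly convex Banach space embed isometrically in a strictly convex transitive space?
\end{quest}

By Proposition~\ref{prop:sharp}, a separable transitive space is uniformly convex as soon as it has a strongly extreme point. The following would be an intermediate step from the theorem of Ferenczi and Rosendal.

\begin{quest}
Is every separable transitive Banach space weak MLUR?
\end{quest}

\end{document}
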